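# Propagation of Gaussian states in optical media with finite bandwidth: optimal noise bounds at all times

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a field mode coupled to a thermal medium whose spectral density is confined to a band $[\Omega,\Omega+\delta]$, without weak-coupling, short-time, secular or rotating-wave approximations. For any band shape, any temperature and any stable coupling that leaves the renormalised frequency outside the band, we prove that: i) loss and added noise obey explicit bounds that do not depend on time; ii) these bounds are optimal for bands below the mode, and optimal within a factor $1+\delta/\Omega$ for bands above it; iii) below an explicit critical temperature, Gaussian entanglement can be transmitted for arbitrarily long times. For a weakly coupled rectangular band, a twin beam suffers sudden death if and only if the natural frequency lies strictly inside the band. The long-time fate of entanglement is therefore set by the location of the band, which plays almost no role in the short-time theory.

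## I. Introduction

The range of a continuous-variable link is limited by the loss and noise that the medium adds to the signal. The standard microscopic description is an oscillator coupled linearly to a bosonic bath. This model can be solved formally [1,2], and its entanglement dynamics has been studied for several spectral densities [3–5]. The formal solution, however, does not readily tell whether entanglement is present at *every* time, or how the answer depends on spectral details that are seldom known.

Media with a finite bandwidth were considered by Teklu, Bina and Paris [6]. They took a rectangular spectral density of height $J_0$ and worked at low temperature, weak coupling and short times. They found an almost lossless channel with added variance $J_0\delta t^2/2$, independent of the location $\Omega$ of the band. They inferred that twin-beam entanglement dies at a time of order $(J_0\delta)^{-1/2}$.

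A different picture comes from the bound states that form in spectral gaps [7]. These are known to trap entanglement at long times, both for qubits [8] and, in the rotating-wave approximation, for field modes [9,10]. They also prevent a Brownian oscillator from thermalising [11]. Time-independent leakage estimates exist for gapped Hamiltonians with small bounded perturbations [12], and in the rotating-wave approximation a Rabi-type bound on the leakage follows from the Davis–Kahan $\tan2\theta$ theorem [13]. Counter-rotating terms matter here, because they add noise even at zero temperature. To our knowledge, no optimal time-independent bound was available for the full thermal channel.

In this paper we derive such a bound. It depends on the medium only through the band edges, the temperature and one integral of the spectral density. The derivation writes the dynamics as a rotation in phase space and controls the two angles between the signal mode and the bound mode.

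Section II presents the model and its exact solution. Section III derives the bounds and shows their optimality. Section IV compares them with the secular approximation and discusses entanglement. Section V concludes.

## II. The interaction model

We set $\hbar=k_B=1$ and measure frequencies in units of the natural frequency, so $\omega_0=1$. The Hamiltonian is that of Ref. [6],

$$
H=\frac12(P^2+X^2)+\sum_j\frac{\omega_j}{2}(P_j^2+X_j^2)-X\sum_jc_jX_j ,
\tag{1}
$$

with spectral density $J(\omega)=\frac12\sum_jc_j^2\,\delta(\omega-\omega_j)$. The medium starts at temperature $T\ge0$, uncorrelated with the signal. We write

$$
N(\omega)=\frac1{e^{\omega/T}-1},\qquad \mathcal E(\omega)=\omega\Big[N(\omega)+\frac12\Big].
$$

The function $N$ is non-increasing and $\mathcal E$ is increasing.

We assume only that $J\geq0$ vanishes outside $[\Omega,\Omega+\delta]$, where $\Omega>0$ and $0<\delta\le\infty$. The coupling strength and the renormalised frequency are

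$$
g^2=\int dm,\qquad dm=\frac{2J(\omega)}{\omega}\,d\omega,\qquad \omega_r=\sqrt{1-g^2}.
\tag{2}
$$

Stability requires $g<1$, and we allow any $0<g<1$.

Completing the square in the usual way [14], let

$$
u_j=\frac{c_j}{\sqrt{\omega_j}},\qquad q=\omega_rX,\qquad y_j=\sqrt{\omega_j}X_j-u_jX,\qquad p_j=\sqrt{\omega_j}P_j .
$$

Then $H=\frac12(q^2+P^2+|y|^2+|p|^2)$, and the Heisenberg equations are

$$
\dot q=\omega_rP,\qquad \dot P=-\omega_rq+\langle u,y\rangle,\qquad \dot y=\omega p-uP,\qquad \dot p=-\omega y .
\tag{3}
$$

Here $\omega$ acts by multiplication, $\langle u,f(\omega)u\rangle=\int f\,dm$ and $\|u\|=g$. For a continuous medium, the one-particle space is $L^2(m)$ and $u$ is the constant function $1$.

Equation (3) reads $\dot\xi=A\xi$ for $\xi=(q,P,y,p)$, with $A$ real and skew-adjoint. Hence $U=e^{tA}$ is orthogonal. We split phase space into the signal plane $\mathcal S=\mathrm{span}(e_q,e_P)$ and its complement:

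$$
A=\begin{pmatrix}A_s&V\\-V^T&A_b\end{pmatrix},\qquad
U=\begin{pmatrix}K&B\\ *&U_b\end{pmatrix},\qquad KK^T+BB^T=\mathbb I .
\tag{4}
$$

We have $\|A_s\|=\omega_r$ and $A_bA_b^T=\omega^2$, while $V$ has rank one and norm $g$. If $\delta=\infty$, then $A$ is a bounded perturbation of $0\oplus A_b$ and has the same domain.

The initial value of $\xi$ is the sum of two independent parts. The signal contributes $R\,(X,P)^T=(\omega_rX,P,-uX,0)$, and $R$ is an isometry because $\omega_r^2+g^2=1$. The medium contributes the variables $\sqrt{\omega_j}X_j$ and $\sqrt{\omega_j}P_j$, whose symmetrised covariance is $\mathcal E(\omega)$.

With vacuum variance $1/2$, the covariance matrix of $(X,P)$ therefore evolves exactly as

$$
\sigma\mapsto M\sigma M^T+Y,\qquad M=D\,(K\;\;B)\,R,\qquad Y=D\,B\,\mathcal E(\omega)B^TD,
\tag{5}
$$

where $D=\mathrm{diag}(1/\omega_r,1)$. In particular,

$$
\|M\|\le1/\omega_r .
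\tag{6}
$$

Two parameters of this Gaussian channel are invariant under Gaussian unitaries at the input and output. They are the transmissivity and the added noise,

$$
\eta=\det M,\qquad \nu=\sqrt{\det Y}=\frac1{\omega_r}\sqrt{\det\big(B\,\mathcal E B^T\big)} .
\tag{7}
$$

Complete positivity gives $2\nu\ge|1-\eta|$ [15]. A thermal attenuator with $n$ environmental photons has $\nu=(1-\eta)(n+\frac12)$.

## III. Evolution of Gaussian states at arbitrary times

Suppose that $\omega_r$ lies outside the band, and let $\omega_e$ be the band edge closest to it. Thus $\omega_e=\Omega$ for a band above the mode and $\omega_e=\Omega+\delta$ for a band below it. Define

$$
\Delta=|\omega_e-\omega_r|,\qquad \Lambda=\sqrt{g^2+\Delta^2},\qquad n=N(\omega_e),\qquad \omega_*=\min\{\Omega+\delta,\ \omega_r+\Lambda\},
$$

and

$$
\varepsilon=\frac{\omega_*}{\omega_r}\,\frac{g^2}{g^2+\Delta^2},\qquad
\varepsilon_e=\frac{\omega_e}{\omega_r}\,\frac{g^2}{g^2+\Delta^2}.
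\tag{8}
$$

For a band below the mode, $\varepsilon=\varepsilon_e$. For a band above it, the inequality $\Lambda-\Delta\le g^2/2\Delta$ gives

$$
1\le\frac{\varepsilon}{\varepsilon_e}\le1+\frac1\Omega\min\Big\{\delta,\frac{g^2}{2\Delta}\Big\}.
\tag{9}
$$

### A. The bound mode

Let $\lambda>0$ lie outside the support of $J$ and satisfy

$$
\omega_r^2=\lambda^2\Big(1+\int\frac{dm}{\omega^2-\lambda^2}\Big).
\tag{10}
$$

Substitution in Eq. (3) shows that the vectors

$$
f_q=\Big(\frac{\omega_r}{\lambda},\,0,\,\frac{\lambda u}{\omega^2-\lambda^2},\,0\Big),\qquad
f_P=\Big(0,\,1,\,0,\,\frac{\omega u}{\omega^2-\lambda^2}\Big)
$$

obey $Af_P=\lambda f_q$ and $Af_q=-\lambda f_P$. Their span $\mathcal F$ is thus invariant under $U$. Since $f_q\perp f_P$, $f_q\perp e_P$ and $f_P\perp e_q$, the principal angles $\varphi_q,\varphi_P$ between $\mathcal S$ and $\mathcal F$ are given by

$$
\tan^2\varphi_q=\frac{\lambda^4}{\omega_r^2}\int\frac{dm}{(\omega^2-\lambda^2)^2},\qquad
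\tan^2\varphi_P=\int\frac{\omega^2\,dm}{(\omega^2-\lambda^2)^2}.
\tag{11}
$$

Let $\psi_1,\psi_2$ be the principal angles between $\mathcal S$ and $U\mathcal S$. The singular values of $K$ are $\cos\psi_i$, so by Eq. (4) those of $B$ are $\sin\psi_i$.

We now use a theorem of Qiu, Zhang and Li [16]: for subspaces of equal finite dimension, the sum of the principal angles satisfies the triangle inequality. Because $U\mathcal F=\mathcal F$, the plane $U\mathcal S$ makes the same angles with $\mathcal F$ as $\mathcal S$ does. Hence $\psi_1+\psi_2\le2(\varphi_q+\varphi_P)$. By concavity of the sine, the trace norm of $B$ obeys

$$
\|B\|_1=\sin\psi_1+\sin\psi_2\le2\sin(\varphi_q+\varphi_P)\qquad\text{if }\varphi_q+\varphi_P\le\frac\pi2 .
\tag{12}
$$

This holds at all times and for any solution of Eq. (10).

It remains to estimate the angles. For a band above the mode, the right-hand side of Eq. (10) vanishes at $\lambda=0$ and exceeds $\omega_r^2$ at $\lambda=\omega_r$, so there is a root $\lambda<\omega_r$. For a band below the mode, it is smaller than $\omega_r^2$ at $\lambda=\omega_r$ and diverges as $\lambda\to\infty$, so there is a root $\lambda>\omega_r$.

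In both cases $b=\omega_e^2-\lambda^2$ has the sign of $\omega_e-\omega_r$. Throughout the band,

$$
0<\frac{b}{\omega^2-\lambda^2}\le1,\qquad \frac{\omega^2}{|\omega^2-\lambda^2|}\le\frac{\omega_e^2}{|b|}.
$$

Set $\hat g^2=b\int dm/(\omega^2-\lambda^2)$, so that $0<\hat g\le g$. Equation (11) then gives

$$
\tan\varphi_q\le a_q:=\frac{\hat g\,\lambda^2}{\omega_r|b|},\qquad
\tan\varphi_P\le a_P:=\frac{\hat g\,\omega_e}{|b|}.
$$

Equation (10) becomes $\hat g^2\lambda^2=b(\omega_r^2-\lambda^2)$, and therefore

$$
a_q+a_P=\hat g\,\frac{\lambda^2+\omega_r\omega_e}{\omega_r|b|},\qquad
1-a_qa_P=1-\frac{\omega_e(\omega_r^2-\lambda^2)}{\omega_r b}=\Delta\,\frac{\lambda^2+\omega_r\omega_e}{\omega_r|b|}>0 .
$$

The unknown frequency $\lambda$ cancels in the ratio. The addition formula for the tangent yields $\varphi_q+\varphi_P\le\arctan(g/\Delta)$, and Eq. (12) becomes

$$
\|B\|_1\le\frac{2g}{\Lambda}.
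\tag{13}
$$

### B. Loss and added noise

Let $W=\omega$ for a band above the mode and $W=\Omega+\delta$ for a band below it. The monotonicity of $N$ in the first case, and of $\mathcal E$ in the second, gives $\mathcal E\le(n+\frac12)W$ on the band. We claim that

$$
\sqrt{\det(BWB^T)}\le\omega_*\frac{g^2}{\Lambda^2},\qquad
\mathrm{tr}(BWB^T)\le4\omega_*\frac{g^2}{\Lambda^2}.
\tag{14}
$$

Any operator $G$ with two rows satisfies $\det(GG^T)^{1/4}\le\frac12\|G\|_1$ and $\mathrm{tr}(GG^T)^{1/2}\le\|G\|_1$. With $W\le\Omega+\delta$ and Eq. (13), this proves the claim when $\omega_*=\Omega+\delta$.

Otherwise $\omega_*=\omega_r+\Lambda$, the band is above the mode, and $W=\omega$. The upper right block of $UA=AU$ reads

$$
BA_b=A_sB+VU_b-KV .
$$

The last two terms each have rank at most one and norm at most $g$. Hence

$$
\|BA_b\|_1\le\omega_r\|B\|_1+2g\le\frac{2g}{\Lambda}(\omega_r+\Lambda).
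$$

The Cauchy–Schwarz inequality for Gram determinants now gives

$$
\sqrt{\det(B\omega B^T)}\le\det(BB^T)^{1/4}\det(B\omega^2B^T)^{1/4}\le\tfrac14\|B\|_1\|BA_b\|_1 .
$$

Likewise $\mathrm{tr}(B\omega B^T)\le\|B\|_1\|BA_b\|_1$. This proves Eq. (14), also for $\delta=\infty$.

Equations (5), (7) and (14) bound $\nu$ and $\mathrm{tr}\,Y$. Since $\eta$ does not depend on the temperature, we may bound it by applying $|1-\eta|\le2\nu$ at $T=0$. We have proved our main result.

**Theorem 1.** *Let $J$ vanish outside $[\Omega,\Omega+\delta]$, let $0<g<1$, and let $\omega_r$ lie outside this band. Then, at every temperature and every time,*

$$
|1-\eta|\le\varepsilon,\qquad \nu\le\varepsilon\Big(n+\frac12\Big),\qquad \mathrm{tr}\,Y\le\frac{2\varepsilon(2n+1)}{\omega_r}.
\tag{15}
$$

Thus neither the loss nor the added noise ever exceeds that of one beam splitter of reflectivity $\varepsilon$ fed with $n$ thermal photons, whenever $\varepsilon\le1$.

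### C. Optimality

Consider a monochromatic medium of frequency $\omega_1$ and strength $g$. The two oscillators have potential matrix $\begin{pmatrix}1&-g\omega_1\\-g\omega_1&\omega_1^2\end{pmatrix}$. Their normal frequencies $\lambda_\pm$ satisfy

$$
\lambda_+\lambda_-=\omega_1\omega_r,\qquad \Lambda_\pm^2:=(\lambda_+\pm\lambda_-)^2=g^2+(\omega_1\pm\omega_r)^2 .
$$

The weights of the signal in the normal modes obey $Z_++Z_-=1$ and $Z_+Z_-=g^2\omega_1^2/(\Lambda_+\Lambda_-)^2$.

With $G(t)=\sum_\pm Z_\pm\sin(\lambda_\pm t)/\lambda_\pm$, the transfer matrix is $M=\begin{pmatrix}\dot G&G\\ \ddot G&\dot G\end{pmatrix}$. Taking the determinant gives

$$
1-\eta_1=\frac{g^2\omega_1}{\omega_r}\left[\frac{\sin^2(\Lambda_-t/2)}{\Lambda_-^2}-\frac{\sin^2(\Lambda_+t/2)}{\Lambda_+^2}\right],\qquad
\nu_1=|1-\eta_1|\Big[N(\omega_1)+\frac12\Big].
\tag{16}
$$

The second formula holds because the single environmental mode enters through a $2\times2$ matrix, whose determinant is $1-\eta_1$ by the canonical commutation relation.

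Equation (16) also approximates narrow bands, with a controlled error. Replacing the multiplication operator $\omega$ in Eq. (3) by the constant $\omega_1=\Omega$ changes $A$ by at most $\delta$ in norm. It therefore changes $U$ by at most $\delta t$. Using $\mathcal E(\Omega)\le\mathcal E(\omega)\le\mathcal E(\Omega)(1+\delta/\Omega)$ in Eqs. (5) and (7), we obtain

$$
|\eta-\eta_1|\le\frac{2\delta t}{\omega_r^2},\qquad
|\nu-\nu_1|\le\Big[N(\Omega)+\frac12\Big]\frac{\delta\,(1+2\Omega t)}{\omega_r}.
\tag{17}
$$

These estimates hold for any location of the band.

The ratio $\Lambda_+/\Lambda_-$ is irrational for all but countably many $\omega_1$. For such $\omega_1$, the two squared sines in Eq. (16) come simultaneously arbitrarily close to $1$ and $0$, so

$$
\sup_t\,(1-\eta_1)=\frac{g^2\omega_1}{\omega_r\Lambda_-^2}.
$$

Let $\omega_1$ approach $\omega_e$ from inside the band. At each fixed time, Eq. (17) lets us replace the single mode by a sufficiently narrow rectangular density. We conclude as follows.

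**Theorem 2.** *Fix the band, $g$ and $T$ as in Theorem 1. Over all admissible spectral densities and all times,*

$$
\varepsilon_e\le\sup\,(1-\eta)\le\varepsilon,\qquad
\varepsilon_e\Big(n+\frac12\Big)\le\sup\nu\le\varepsilon\Big(n+\frac12\Big).
\tag{18}
$$

*The same holds if only rectangular densities inside the band are admitted.*

The first two bounds in Eq. (15) are thus exactly optimal for bands below the mode. For bands above it, they are optimal up to the factor (9), which tends to one for narrow bands and also for weak coupling.

### D. Entanglement measure

For a two-mode Gaussian state we use the logarithmic negativity

$$
E_N=\max\{0,-\ln2\kappa\},
$$

where $\kappa$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix $\tilde\sigma$. The state is entangled if and only if $\kappa<\frac12$ [17].

Equivalently, $\kappa$ is the largest number such that $\tilde\sigma+i\kappa\Sigma\ge0$, where $\Sigma$ is the symplectic form. It follows that $\kappa$ is monotone in the covariance matrix. It also follows that

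$$
\kappa^2\le\mathrm{Var}\Big(\frac{X_1-X_2}{\sqrt2}\Big)\,\mathrm{Var}\Big(\frac{P_1+P_2}{\sqrt2}\Big),
\tag{19}
$$

because these two observables become a canonical pair after partial transposition. For a twin beam with parameter $r$, both variances equal $e^{-2r}/2$ and $E_N=2r$.

We also use Holevo's criterion [15]: a one-mode Gaussian channel is entanglement breaking if and only if $2\nu\ge1+|\eta|$.

## IV. Entanglement dynamics beyond the secular approximation

### A. Survival at all times

Let two modes propagate through independent copies of the medium, as in Ref. [6]. The output covariance matrix is at least $Y\oplus Y$, so every Gaussian input has $\kappa\ge\nu$.

Assume now $\eta>0$, which Theorem 1 guarantees if $\varepsilon<1$. The matrix $\hat M=M/\sqrt\eta$ is symplectic, and undoing it at each output does not change $\kappa$. The channel becomes $\sigma\mapsto\eta\sigma+Y'$, with $Y'=\hat M^{-1}Y\hat M^{-T}$. Since $\|\hat M^{-1}\|=\|\hat M\|$, Eq. (6) gives

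$$
\det Y'=\nu^2,\qquad \mathrm{tr}\,Y'\le\frac{\mathrm{tr}\,Y}{\omega_r^2\,\eta}.
$$

For a twin beam, Eq. (19) then implies

$$
2\kappa\le\sqrt{(\eta e^{-2r}+2Y'_{11})(\eta e^{-2r}+2Y'_{22})}\le\eta e^{-2r}+\frac{\mathrm{tr}\,Y}{\omega_r^2\,\eta}.
\tag{20}
$$

Changing the phase of the twin beam rotates $Y'$. For the phase that makes $Y'$ diagonal, the middle expression tends to $2\nu$ as $r\to\infty$. The supremum of $E_N$ over Gaussian inputs is therefore exactly $\max\{0,-\ln2\nu\}$. This agrees with the known threshold $\nu=\frac12$ for phase-insensitive channels [18].

Suppose instead that only one mode propagates. If $\varepsilon(n+1)<1$, then

$$
2\nu\le\varepsilon(2n+1)<2-\varepsilon\le1+\eta ,
$$

so the channel is not entanglement breaking. If $\varepsilon_e(n+1)>1$, a suitable monochromatic medium reaches $1-\eta_1=1/[N(\omega_1)+1]$ at some time, by continuity. At that time $2\nu_1=1+\eta_1$, and the channel is entanglement breaking.

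Finally, Holevo and Werner [19] showed that the quantum capacity satisfies

$$
Q\ge\log_2\frac{\eta}{|1-\eta|}-h\Big(\frac{\nu}{|1-\eta|}-\frac12\Big),\qquad h(x)=(x+1)\log_2(x+1)-x\log_2x ,
$$

with limiting value $-\log_2(e\nu)$ at $\eta=1$. By concavity, $h(x)=\int_x^{x+1}\log_2(es)\,ds\le\log_2[e(x+\frac12)]$, so $Q\ge\log_2(\eta/e\nu)$. Combining these facts with Theorems 1 and 2 gives the following.

**Theorem 3.** *Under the hypotheses of Theorem 1:*

*(a) If $\varepsilon(2n+1)<1$, then at every time the supremum of the output negativity over Gaussian inputs is at least $-\ln[\varepsilon(2n+1)]>0$. If $\varepsilon_e(2n+1)>1$, some admissible medium makes every Gaussian input separable at some time.*

*(b) If $\varepsilon<1$, a fixed twin beam of any phase satisfies, at every time,*

$$
E_N\ge-\ln\left[(1+\varepsilon)e^{-2r}+\frac{2\varepsilon(2n+1)}{\omega_r^3(1-\varepsilon)}\right].
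\tag{21}
$$

*(c) If $\varepsilon(n+1)<1$, the one-mode channel is never entanglement breaking, and at every time*

$$
Q\ge\log_2\frac{2(1-\varepsilon)}{e\,\varepsilon\,(2n+1)} .
$$

*If $\varepsilon_e(n+1)>1$, some admissible medium is entanglement breaking at some time.*

For $\varepsilon<1$, the condition in (a) reads

$$
T<T_c=\frac{\omega_e}{2\,\mathrm{artanh}\,\varepsilon}.
\tag{22}
$$

At weak coupling and fixed detuning, $T_c\simeq\Delta^2/2g^2$. Protection therefore extends far beyond the low-temperature regime.

At $T=0$, the identity

$$
1-\varepsilon_e=\frac{(\omega_e-\omega_r)(\omega_r\omega_e-1)}{\omega_r\Lambda^2}
$$

shows that every band below $\omega_r$ satisfies condition (a), whatever its shape and coupling strength. In the narrow-band limit, the only excluded locations are $\omega_r\le\Omega\le1/\omega_r$.

### B. Comparison with the secular approximation

Let $J=J_0$ on the band, so that $g^2=2J_0\ln(1+\delta/\Omega)$, and let $T=0$. The secular result of Ref. [6] is

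$$
2\kappa=J_0\delta\,t^2+e^{-2r-J_0\delta\,\Omega t^4/6}.
\tag{23}
$$

Since $B=tV+O(t^2)$, the exact noise matrix is $Y=\mathrm{diag}(0,J_0\delta t^2)+O(t^3)$. The secular approximation replaces it by $\frac12J_0\delta t^2\,\mathbb I$. The trace is correct at this order, but the discarded part is as large as the retained one.

Moreover, the quadratic growth is only the first term of a Taylor series, and by Theorem 1 it cannot continue off resonance. Take the parameters of Fig. 2(c) of Ref. [6]: $J_0=1$, $\delta=0.01$ and $r=1$, so that initially $E_N=2$. Equation (23) predicts separability for $t\ge10$, whatever $\Omega$. Direct substitution in Eqs. (8) and (21) gives instead:

| $\Omega$ | $g^2$ | $\varepsilon$ | Lower bound on $E_N$, valid for all $t$ |
|---|---|---|---|
| 0.1 | 0.191 | 0.0286 | 1.51 |
| 0.5 | 0.0396 | 0.0791 | 1.11 |
| 2 | 0.00998 | 0.0197 | 1.72 |
| 10 | 0.00200 | 0.00025 | 1.99 |

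In these four cases the exact dynamics has no sudden death.

The fifth case in that figure, $\Omega=1$, is resonant. For $\delta\ll g\ll1$ and $gt$ of order one, Eqs. (16) and (17) give $1-\eta\simeq2\nu\simeq\sin^2(gt/2)$. The channel is then close to a pure-loss channel: the signal moves into the medium and returns.

### C. Sudden death in a rectangular band

We finally keep $\Omega$, $\delta<\infty$ and $T$ fixed and let $J_0\to0$, for an arbitrary location of the band. Put $\Omega'=\Omega+\delta$ and $w=\Omega'^2-\Omega^2$. Equation (10) is equivalent to $F(\lambda^2)=0$, where

$$
F(z)=1-z-\int\frac{\omega^2dm}{\omega^2-z}=1-z-J_0\ln\frac{\Omega'^2-z}{\Omega^2-z}.
$$

There is exactly one root on each side of the band. Write the lower one as $\lambda^2=\Omega^2-x$ and set $s=1-\Omega^2$. Write the upper one as $\lambda^2=\Omega'^2+x$ and set $s=\Omega'^2-1$. In both cases $x>0$ and

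$$
x+s=J_0\ln\Big(1+\frac wx\Big),\qquad
\tan^2\varphi_P=\frac{J_0w}{x(x+w)},\qquad
\cos\varphi_q=\frac{\omega_r}{\lambda}\cos\varphi_P .
\tag{24}
$$

The last relation follows from $\|f_q\|=\|f_P\|$.

*Natural frequency outside the band or on its edge.* One root has $s\le0$. For this root, $x\to|s|$ and $\lambda\to1$ as $J_0\to0$. Moreover $J_0/x\to0$. This is clear if $s<0$, while for $s=0$ we have $J_0/x=1/\ln(1+w/x)$.

Both angles therefore tend to zero. By Eq. (12), $B\to0$ uniformly in time, and hence $Y\to0$ and $\eta\to1$ uniformly. Equation (20) gives $\sup_t2\kappa\le e^{-2r}+o(1)$.

*Natural frequency strictly inside the band.* Both roots have $s>0$, so $x\le w/(e^{s/J_0}-1)$. By Eq. (24), the total weight $Z$ of $e_q$ and $e_P$ on the two bound modes is exponentially small in $1/J_0$.

Let $\mu$ be the spectral measure of $|A|=\sqrt{-A^2}$ in the vector $e_P$. The operator $-A^2$ preserves the $(q,y)$ and $(P,p)$ sectors. On the latter it equals $\begin{pmatrix}1&-(\omega u)^T\\-\omega u&\omega^2\end{pmatrix}$, so

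$$
\int\frac{d\mu(\lambda)}{\lambda^2-z}=\frac1{F(z)},\qquad \mathrm{Var}_\mu(\lambda^2)=\|\omega u\|^2=J_0w .
$$

Inside the band the boundary values of $F$ have imaginary part $\mp\pi J_0$, and at the edges $F$ diverges. Thus $\mu$ is absolutely continuous apart from the two bound modes. The same holds for $e_q$, whose spectral measure is $\omega_r^2\lambda^{-2}d\mu$, because $A$ is injective and $Ae_q=-\omega_re_P$.

By the Riemann–Lebesgue lemma, the continuous parts of $U^Te_q$ and $U^Te_P$ tend weakly to zero. Equation (5) then gives $\limsup_{t\to\infty}|\eta|=O(Z)$.

Next, $A$ differs from $0\oplus A_b$ by a finite-rank operator. Polynomial approximation shows that

$$
C=\big[0\oplus\mathcal E(\omega)\big]-\mathcal E(|A|)
$$

is compact, and its norm stays bounded as $J_0\to0$. A compact operator maps weakly vanishing vectors to vectors vanishing in norm, and $\mathcal E(|A|)$ commutes with $U$. Therefore

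$$
\limsup_{t\to\infty}\|Y-Y_{\rm eq}\|=O(Z),\qquad
Y_{\rm eq}=\mathrm{diag}\Big(\int\frac{\mathcal E(\lambda)}{\lambda^2}d\mu,\ \int\mathcal E(\lambda)\,d\mu\Big).
$$

Using $\mathcal E(\lambda)\ge\lambda/2$ and $\lambda\le\|A\|$, we find

$$
4\det Y_{\rm eq}\ge\int\frac{d\mu}{\lambda}\int\lambda\,d\mu
=1+\frac12\iint\frac{(\lambda^2-\lambda'^2)^2}{\lambda\lambda'(\lambda+\lambda')^2}\,d\mu\,d\mu'
\ge1+\frac{J_0w}{4\|A\|^4}.
$$

The excess over one is at least linear in $J_0$, whereas $Z$ is exponentially small. For small $J_0$ we thus have $2\nu>1+|\eta|$ at all late times. This completes the classification.

**Theorem 4.** *Fix a rectangular band with $\Omega>0$ and $\delta<\infty$, and a temperature $T\ge0$.*

*(a) If $\omega_0\notin(\Omega,\Omega+\delta)$, a twin beam with parameter $r>0$ satisfies $\inf_tE_N(t)\to2r$ as $J_0\to0$.*

*(b) If $\omega_0\in(\Omega,\Omega+\delta)$, then for every sufficiently small $J_0>0$ the channel is entanglement breaking at all sufficiently late times. This holds even at $T=0$.*

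In case (b) all inputs become separable, including non-Gaussian ones, although two bound modes exist. The existence of a bound state is therefore not enough to protect entanglement once counter-rotating terms are retained.

## V. Conclusions

We have bounded the loss and added noise of a band-limited medium uniformly in time, for any spectral shape, temperature and stable coupling that leaves $\omega_r$ outside the band. One parameter, $\varepsilon$ in Eq. (8), controls both quantities. It yields thresholds for the survival of entanglement and a time-independent lower bound on the quantum capacity. Off resonance and below these thresholds, the finite lifetime of order $(J_0\delta)^{-1/2}$ found in the short-time theory is replaced by an infinite one.

For bands below the mode, the bounds on loss and noise and the resulting thresholds are exact worst-case values. For bands above it, the factor (9) between our upper and lower estimates remains. We do not claim that the constant in the fixed-input bound (21) is optimal. Equation (12) also applies to a bound mode in a gap between two bands, but the optimal constant for that geometry is open.

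## References

[1] P. Ullersma, Physica **32**, 27 (1966); F. Haake and R. Reibold, Phys. Rev. A **32**, 2462 (1985).

[2] B. L. Hu, J. P. Paz and Y. Zhang, Phys. Rev. D **45**, 2843 (1992).

[3] J.-H. An and W.-M. Zhang, Phys. Rev. A **76**, 042127 (2007).

[4] J. P. Paz and A. J. Roncaglia, Phys. Rev. Lett. **100**, 220401 (2008).

[5] R. Vasile, S. Olivares, M. G. A. Paris and S. Maniscalco, Phys. Rev. A **80**, 062324 (2009).

[6] B. Teklu, M. Bina and M. G. A. Paris, Sci. Rep. **12**, 11646 (2022); arXiv:2205.07837.

[7] S. John and J. Wang, Phys. Rev. Lett. **64**, 2418 (1990); S. John and T. Quang, Phys. Rev. A **50**, 1764 (1994).

[8] B. Bellomo, R. Lo Franco, S. Maniscalco and G. Compagno, Phys. Rev. A **78**, 060302(R) (2008); Q.-J. Tong, J.-H. An, H.-G. Luo and C. H. Oh, Phys. Rev. A **81**, 052330 (2010).

[9] Y.-C. Lin, P.-Y. Yang and W.-M. Zhang, Sci. Rep. **6**, 34804 (2016).

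[10] Z.-J. Xu and J.-H. An, arXiv:2402.02343.

[11] D. Pagel, A. Alvermann and H. Fehske, arXiv:1205.2068; A. V. Plyukhin, arXiv:2201.07694; G.-Y. Lai, F. Queißer and G. Schaller, arXiv:2604.06027.

[12] D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, arXiv:2011.04713; Z. Szabó, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth and D. Lonigro, arXiv:2505.19904.

[13] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[14] R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).

[15] A. S. Holevo, *Entanglement-breaking channels in infinite dimensions*, arXiv:0802.0235.

[16] L. Qiu, Y. Zhang and C.-K. Li, SIAM J. Matrix Anal. Appl. **27**, 507 (2005); see also A. V. Knyazev and M. E. Argentati, arXiv:math/0508591, Sec. 3.

[17] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000); G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[18] S. N. Filippov and M. Ziman, Phys. Rev. A **90**, 010301(R) (2014).

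[19] A. S. Holevo and R. F. Werner, Phys. Rev. A **63**, 032312 (2001).
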